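\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ld}{\Lambda^{\!\bullet}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Note}{Note}

\begin{document}
\title{Stable envelopes of subvarieties\\ and the Cauchy formula}
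\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kononov and Smirnov showed that the elliptic stable envelope of a symplectic variety $X$, shifted by $q^{w}$ in the equivariant parameters, degenerates to the K-theoretic stable envelope of the subvariety fixed by $e^{2\pi i w}$. We give a short proof of this theorem, based on the Cauchy formula in one variable. The conjectural hypothesis of the original statement is not needed.
\end{abstract}

\section{Introduction}

\subsection{}
Elliptic stable envelopes were introduced by Aganagic and Okounkov \cite{AO}, who also showed that they tend to K-theoretic stable envelopes when the modulus $q$ of the elliptic curve goes to zero. Kononov and Smirnov \cite{KS} found that the limit sees a smaller variety if the equivariant parameters are first multiplied by $q^{w}$:
\begin{equation}\label{scheme}
\Stab^{Ell}_{X}\Big|_{a\to aq^{w}}\ \xrightarrow{\ q\to0,\ \text{then}\ z\to 0_{\fD}\ }\ \Stab^{Kth}_{X^{w}} .
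\end{equation}
Here $X^w$ is the fixed locus of $e^{2\pi i w}$ and $z$ denotes the K\"ahler parameters. This result is used in the study of $3d$ mirror symmetry and of quantum difference equations \cite{KS2,Ko}.

We know of two proofs. The one in \cite{KS}, see also \cite{Ko}, assumes that the fixed point components of the envelope are \emph{balanced} expressions in theta functions with separated poles. This is Conjecture 1 of \cite{KS}, which is derived there for quiver varieties by abelianization. The other is due to Okounkov \cite[Section 4]{Ok}. It is unconditional and also covers non-isolated fixed points. It goes through compactified and nodal K-theory, which are developed for the purpose from toric degenerations of abelian varieties and their periodic tessellations.

\subsection{}
The aim of this note is to derive (\ref{scheme}), in the setting of \cite{KS} and without the conjecture, directly from the definitions of the two envelopes.

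Divide the component of the envelope at a fixed point $\mu$ by the diagonal component at $\mu$, and restrict the ratio to a one-parameter subgroup. In the elliptic case we get a quasiperiodic function of one variable, and in K-theory a rational one. Each is recovered from its principal parts by a Cauchy formula. The support condition expresses the principal parts through the components at higher fixed points, by the same rule in both theories. Thus both envelopes are computed by recursions which differ only in the Cauchy kernel, and (\ref{scheme}) reduces to the limit of that kernel. The existence of the two limits comes out of the same induction, so no a priori estimate is required.

Several ingredients are borrowed. Okounkov \cite{Ok} constructs stable envelopes by interpolating along the attracting strata, and the last step of our Lemma \ref{poles} is the standard argument with these strata, see \cite{MO,Ok}. Restriction to a one-parameter subgroup and the computation in Lemma \ref{diag} already occur in \cite{KS}. The expansion in Lemma \ref{cauchy} is classical and goes back to Hermite \cite{He}. Our contribution is the proof of (\ref{scheme}) by comparing the two recursions.

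Section \ref{defs} collects the definitions, Section \ref{polesec} describes the principal parts, and Section \ref{limsec} contains the theorem and its proof.

\section{Elliptic and K-theoretic stable envelopes}\label{defs}

\subsection{}
We use the notation and sign conventions of \cite{KS}. A torus $\bT$ acts on a smooth quasiprojective symplectic variety $X$ and scales the form by $\hbar^{-1}$. The subtorus $\bA=\ker\hbar$ has finitely many fixed points. We fix a chamber $\fC\subset\Lie_\R(\bA)$ and a polarization $P\in K_\bT(X)$, so that $TX=P+\hbar\bar P$, where the bar denotes the dual. At $\mu\in X^\bA$ the chamber splits $P$ into attracting, repelling and $\bA$-fixed parts, and determines the repelling part $N^-_\mu$ of $T_\mu X$:
$$
P_\mu=\ind_\mu+P_{\mu,<0}+P_{\mu,0},\qquad N^-_\mu=P_{\mu,<0}+\hbar\,\overline{\ind}_\mu .
$$
The order $\preceq$ on $X^\bA$ is generated by the relations $\mu\in\overline{\Attr(\eta)}$. As usual in the theory, the full attracting sets $\Attr^f(\eta)=\bigcup_{\mu\preceq\eta}\Attr(\mu)$ are closed. This is automatic when $X$ is projective over an affine variety.

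For $v\in\Lie_\R(\bA)$ let $X^v$ be the fixed locus of $e^{2\pi i v}$. A superscript $v$ on a class denotes its invariant part. At a fixed point this part consists of the weights $x$ with $\langle x,v\rangle\in\Z$.

\subsection{}
Let $E=\C^\times/q^\Z$. Non-integral powers are taken with fixed branches of the logarithm. The function $\vartheta(x)=(x^{1/2}-x^{-1/2})\prod_{i\ge1}(1-q^ix)(1-q^i/x)$ satisfies $\vartheta(1/x)=-\vartheta(x)$ and $\vartheta(qx)=-q^{-1/2}x^{-1}\vartheta(x)$. For real $n$ we have
\begin{equation}\label{theta}
\vartheta(q^nx)=C_n\,x^{-\lfloor n\rfloor-1/2}\,(1-x)^{\delta(n)}\,(1+o(1)),\qquad q\to0 .
\end{equation}
Here $C_n\neq0$ depends only on $n$ and $q$, and $\delta(n)$ is $1$ for $n\in\Z$ and $0$ otherwise. The symbol $o(1)$ always denotes a holomorphic function tending to zero uniformly on compact sets. For $0\le n<1$ formula (\ref{theta}) is read off the product, and quasiperiodicity gives the other cases.

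For a virtual character $V=\sum m_x x$ we put
$$
\Theta(V)=\prod\vartheta(x)^{m_x},\qquad \Ld(\bar V)=\prod(1-x^{-1})^{m_x},\qquad \lfloor V\cdot v\rfloor=\sum m_x\lfloor\langle x,v\rangle\rfloor .
$$
Ratios of such products are formed weight by weight, so trivial weights cause no trouble.

\subsection{}
Choose a basis $L_i$ of $\Pic(X)$, with linearizations, and let $z_i$ be the corresponding K\"ahler parameters. Let $\chi_\mu(v,L)$ be the pairing of $v$ with the weight of $L|_\mu$, extended linearly in $L$, and write $z^{\chi_\mu(v)}=\prod_i z_i^{\chi_\mu(v,L_i)}$. The line bundle $\cU$ on $\mathrm{Ell}_\bT(X)$ is pulled back, along the Chern classes of the $L_i$, from the bundle whose sections are functions with $\phi(\dots,qx_i,\dots)=z_i^{-1}\phi(x)$.

Let $T_{\lambda,\mu}=\Stab^{Ell}_{X,\fC,P}(\lambda)|_\mu$. The elliptic stable envelope is defined by the following properties, see \cite[Section 3.3]{AO} and \cite[Section 2.4]{Ok}:
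\begin{itemize}
\item[(E1)] it is a section of $\Theta(P)\otimes\cU$, twisted by a line bundle pulled back from the base;
\item[(E2)] it vanishes on the complement of $\Attr^f(\lambda)$;
\item[(E3)] $T_{\lambda,\lambda}=(-1)^{\rk(\ind_\lambda)}\Theta(N^-_\lambda)=\Theta(P_{\lambda,<0})\,\Theta(\hbar^{-1}\ind_\lambda)$.
\end{itemize}
Let $\sigma$ be a cocharacter of $\bA$. By (E1), the shift by $q^\sigma$ multiplies $T_{\lambda,\mu}/\Theta(P_\mu)$ by $z^{-\chi_\mu(\sigma)}$ times a factor independent of $\mu$, and (E3) determines this factor. It follows that the shift multiplies $T_{\lambda,\mu}/T_{\mu,\mu}$ by
\begin{equation}\label{zeta}
\zeta_{\lambda,\mu}=z^{\chi_\lambda(\sigma)-\chi_\mu(\sigma)}\,\hbar^{\langle\det\ind_\lambda/\det\ind_\mu,\,\sigma\rangle}.
\end{equation}
The envelope is holomorphic along $\bA$. In $z$ and $\hbar$ the definition allows poles only on the resonant locus \cite[Section 2.3]{Ok}. In particular, the envelope is regular if, for some $\sigma$, we have $\zeta_{\eta,\mu}\notin q^\Z$ for all $\mu\prec\eta$.

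\subsection{}
A small slope $s\in\Pic(X)\otimes\R$ is \emph{generic} if $\chi_\eta(\cdot,s)\ne\chi_\mu(\cdot,s)$ whenever $\mu\prec\eta$. Ample slopes are generic \cite[Section 2.3]{Ok}, so only finitely many proper subspaces are excluded. Let $\fD$ be a chamber of small slopes, and let $\fD'$ be the chamber for $X^w$ which contains its restriction. The symbol $\lim_{z\to0_\fD}$ means that we put $z=\epsilon^s$, with $s\in\fD$ generic, and let $\epsilon\to+0$.

Let $K_{\lambda,\mu}=\Stab^{\fD'}_{X^w,\fC,P^w}(\lambda)|_\mu$, and put
$$
\Delta^v_\mu=\frac{(-\hbar^{1/2})^{\rk(\ind^v_\mu)}}{\det(\ind^v_\mu)}\,\Ld(\bar N^{-,v}_\mu).
$$
The K-theoretic stable envelope \cite[Section 9]{Ok1}, normalized as in \cite{KS}, is a class in $K_\bT(X^w)[\hbar^{1/2}]$ such that:
\begin{itemize}
\item[(K1)] it vanishes on the complement of $\Attr^f(\lambda)$;
\item[(K2)] $K_{\lambda,\lambda}=\Delta^w_\lambda$;
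\item[(K3)] $\deg_\bA K_{\lambda,\mu}\subset\deg_\bA\Delta^w_\mu+\chi_\lambda(\cdot,s)-\chi_\mu(\cdot,s)$ for $s\in\fD$, where $\deg_\bA$ is the Newton polytope.
\end{itemize}

\subsection{}\label{local}
Both theories are described locally by equivariant cohomology. Let $\cO$ be the ring of holomorphic germs at $0\in\Lie(\bT)$, in a variable $\xi$, and let $\cH(W)=H^*_\bT(W)\otimes_{H^*_\bT(pt)}\cO$.

For $g\in\bT$ let $\bT_g$ be the common kernel of all characters $\alpha$ with $\alpha(g)\in q^\Z$. By the construction of elliptic cohomology, functions on $\mathrm{Ell}_\bT(X)$ over a neighborhood $ge^\xi$ of $g$ are classes in $\cH(X^{\bT_g})$, compatibly with restrictions. See \cite{Gr} and \cite[Section 2.2.3]{AO}.

If $t\in\bT$ acts trivially on $W$, there is the twisted Chern character $\ch_t:K_\bT(W)\to\cH(W)$, see \cite{Ro}. It commutes with restrictions, and at a fixed point $\ch_t(\beta)|_\mu=\beta|_\mu(te^\xi)$.

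\section{Shifted components and their poles}\label{polesec}

\subsection{}
From now on $\lambda$ is fixed. For $v\in\Lie_\R(\bA)$ consider the following functions of $t\in\bT$:
$$
F^v_\mu(t)=z^{\chi_\mu(v)-\chi_\lambda(v)}\,\Ld(\bar P^v_\mu)(t)\,\frac{T_{\lambda,\mu}}{\Theta(P_\mu)}(tq^v),
\qquad
D^v_\mu(t)=\Ld(\bar P^v_\mu)(t)\,\frac{T_{\mu,\mu}}{\Theta(P_\mu)}(tq^v).
$$
By (\ref{theta}), the ratio $\Ld(\bar P^v_\mu)(t)/\Theta(P_\mu)(tq^v)$ has no zeros or poles on a given compact set once $q$ is small. So $F^v_\mu$ is holomorphic there, provided $(z,\hbar)$ is not resonant. Put
$$
\gamma^v_\mu=\hbar^{\lfloor\ind_\mu\cdot v\rfloor+\rk(\ind_\mu)/2-\rk(\ind^v_\mu)/2},\qquad d^v_\mu=\gamma^v_\mu\,\det(P_{\mu,0})^{-1/2}.
$$
Both are powers of $\hbar$.

\begin{Lemma}\label{diag}
As $q\to0$ we have $D^v_\mu=d^v_\mu\,\Delta^v_\mu\,(1+o(1))$.
\end{Lemma}

\begin{proof}
Let $x$ be a weight of $P_\mu$ and $n=\langle x,v\rangle$. By (E3) and (\ref{theta}), up to a factor $1+o(1)$, the contribution of $x$ to $D^v_\mu$ is
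$$
(1-x^{-1})^{\delta(n)},\qquad x^{-1/2},\qquad \hbar^{\lfloor n\rfloor+1/2}\big(-x^{-1}(1-x/\hbar)\big)^{\delta(n)}
$$
for $x$ in $P_{\mu,<0}$, $P_{\mu,0}$ and $\ind_\mu$ respectively. Since $\bar N^-_\mu=\bar P_{\mu,<0}+\hbar^{-1}\ind_\mu$, the product of these contributions is $d^v_\mu\Delta^v_\mu$.
\end{proof}

\subsection{}
The next lemma is the geometric part of the proof. It says that one rule gives the principal parts in both theories.

\begin{Lemma}\label{poles}
For each $v$ there are rational functions $R^v_{\eta,\mu}$ on $\bT$, for $\eta\succ\mu$, with the following properties. They do not depend on $q$ or $z$, and their denominators are products of diagonal terms $\Delta^v$. Let $t\in\bT$, and let $(G_\mu)$ be either
\begin{itemize}
\item[\rm(a)] the components of a class in $K_\bT(X^v)$ vanishing off $\Attr^f(\lambda)$, or
\item[\rm(b)] the functions $F^v_\mu$, with $q$ small enough and $(z,\hbar(t))$ not resonant.
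\end{itemize}
Then for every $\mu$ the following function is holomorphic at $t$:
\begin{equation}\label{pp}
\Big(G_\mu-\sum_{\eta\succ\mu}G_\eta\,R^v_{\eta,\mu}\Big)\Big/\Delta^v_\mu .
\end{equation}
\end{Lemma}

\begin{proof}
Let $B_\eta\in K_\bT(X^v)$ be the structure sheaf of the closure of $X^v\cap\Attr(\eta)$. The matrix $B_{\eta,\mu}=B_\eta|_\mu$ is triangular, with $B_{\mu,\mu}=\Ld(\bar N^{-,v}_\mu)$. Put $R^v_{\eta,\mu}=-B_{\mu,\mu}(B^{-1})_{\eta,\mu}$. Up to a monomial, (\ref{pp}) equals $\sum_\eta G_\eta(B^{-1})_{\eta,\mu}$. We therefore have to show that
\begin{equation}\label{expand}
G_\mu(te^\xi)=\sum_\eta h_\eta(\xi)\,B_{\eta,\mu}(te^\xi)\qquad\text{with } h_\eta\in\cO .
\end{equation}

Let $W$ be the union of those components of $(X^v)^t$ which meet $X^\bA$. We claim that $G_\mu(te^\xi)=\Phi|_\mu$ for a class $\Phi\in\cH(W)$ which vanishes off $\Attr^f(\lambda)$. In case (a) we obtain $\Phi$ by applying $\ch_t$.

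In case (b) put $g=tq^v$. For small $q$, every weight $\alpha$ of $TX$ or $P$ at a fixed point satisfies
\begin{equation}\label{res}
\alpha(g)\in q^\Z\quad\Longleftrightarrow\quad\langle\alpha,v\rangle\in\Z\ \text{ and }\ \alpha(t)=1 .
\end{equation}
The common kernel of the tangent weights with this property contains $\bT_g$, $t$ and $e^{2\pi iv}$. Its fixed locus thus lies in both $X^{\bT_g}$ and $(X^v)^t$. By (\ref{res}), these three smooth varieties have the same tangent spaces along $X^\bA$. Hence $W$ is a union of components of $X^{\bT_g}$. By Section \ref{local} and (E2), near $g$ the envelope restricts to a class in $\cH(W)$ vanishing off $\Attr^f(\lambda)$, times a local generator of the line bundle in (E1).

We choose the generator factor by factor. The twist from the base contributes a unit of $\cO$ which is the same for all $\mu$. The Thom bundle of a vector bundle is generated by its canonical section divided by the cohomological Euler class of its $\bT_g$-invariant part. Thus $\Theta(P)$ has a generator with components $\Theta(P_\mu)(ge^\xi)/e_\mu$, where $e_\mu=\prod\langle\alpha,\xi\rangle$ is the product, with multiplicities, over the weights of $P_\mu$ satisfying (\ref{res}). Finally,
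$$
L_i|_\mu(g)=L_i|_\mu(t)\,q^{\chi_\mu(v,L_i)} .
$$
On a component of $W$ the first factor does not depend on $\mu$, and the exponent does not depend on $\mu$ modulo $\Z$, because $t$ and $e^{2\pi iv}$ act on $L_i$ by scalars. So $\cU$ has a generator with components $z^{-\chi_\mu(v)}$. Altogether,
$$
F^v_\mu(te^\xi)=\Phi'|_\mu\cdot\Ld(\bar P^v_\mu)(te^\xi)/e_\mu
$$
for some $\Phi'\in\cH(W)$ vanishing off $\Attr^f(\lambda)$. The second factor is the component at $\mu$ of an invertible characteristic class of $P^v|_W$. This class assigns $(1-e^{-x})/x$ to a Chern root $x$ of the $t$-invariant part, and $1-\kappa^{-1}e^{-x}$ to a Chern root of the part where $t$ acts by $\kappa\neq1$. The claim follows.

To deduce (\ref{expand}), suppose that $\Phi$ vanishes off $Z=\bigcup_{\eta\in S}\Attr(\eta)$, where $S\subset X^\bA$ is closed downwards. Take $\eta$ maximal in $S$ and put $Z'=Z\setminus\Attr(\eta)$. The affine space $W\cap\Attr(\eta)$ is a closed submanifold of $W\setminus Z'$. The Gysin sequence remains exact for $\cH$, since $\cO$ is flat over $H^*_\bT(pt)$. It shows that on $W\setminus Z'$ both $\Phi$ and $\ch_t(B_\eta|_W)$ are $\cO$-multiples of the fundamental class of this submanifold. Restricting to $\eta$, we see that the second multiple is $\Ld(\bar N^{-,v}_\eta)(te^\xi)$ divided by the Euler class of the $t$-invariant part of $N^{-,v}_\eta$. This is a unit of $\cO$. Hence $\Phi-h_\eta\,\ch_t(B_\eta|_W)$ vanishes off $Z'$ for some $h_\eta\in\cO$. Repeating this step until $S$ is empty gives (\ref{expand}).
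\end{proof}

\section{Limit to the fixed subvariety}\label{limsec}

\subsection{}
For $\zeta\notin q^\Z$ consider the kernels
$$
k(x)=\frac{\vartheta'(1)\,\vartheta(x/\zeta)}{\vartheta(x)\,\vartheta(1/\zeta)},\qquad k_+(x)=\frac{x}{x-1},\qquad k_-(x)=\frac1{x-1}.
$$
Each has a simple pole with residue $1$ at $x=1$, and $k(qx)=\zeta k(x)$.

\begin{Lemma}\label{cauchy}
{\rm1)} If $f$ is meromorphic on $\C^\times$ and $f(qu)=\zeta f(u)$, then
$$
f(u)=\sum_p\Res_{y=p}\,k(u/y)\,f(y)\,\frac{dy}{y},
$$
where $p$ runs over the poles of $f$ modulo $q^\Z$.

{\rm2)} Let $f$ be rational and finite at $0$ and $\infty$. The same formula, summed over all poles, holds with the kernel $k_+$ if $f(0)=0$, and with the kernel $k_-$ if $f(\infty)=0$.

{\rm3)} For $0\le r<1$ we have
$$
\lim_{\zeta^{\pm1}\to0}\ \zeta^{-r}\lim_{q\to0}k(q^rx)=
\begin{cases}k_\pm(x),& r=0,\\ 0,& r>0.\end{cases}
$$
Both limits are locally uniform in $x\in\C^\times\setminus\{1\}$, and in $x\in\C^\times$ if $r>0$.
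\end{Lemma}

\begin{proof}
In 1) the differential form descends to $E$, and in 2) it is regular at $0$ and $\infty$. Its residue at $y=u$ is $-f(u)$, and the sum of all residues is zero. For 3), formula (\ref{theta}) gives
$$
\lim_{q\to0}k(q^rx)=\frac{\zeta}{1-\zeta}+\delta(r)\,\frac{x}{x-1}.
$$
For $0<r<1$ the function $\zeta^{1-r}/(1-\zeta)$ tends to zero both as $\zeta\to0$ and as $\zeta\to\infty$. For $r=0$ it tends to $0$ and $-1$ respectively.
\end{proof}

\subsection{}
We can now prove the theorem of Kononov and Smirnov.

\begin{Theorem}\label{main}
Let $w\in\Lie_\R(\bA)$. For all $\lambda,\mu\in X^\bA$ and $t\in\bT$ we have
\begin{multline*}
\lim_{z\to0_\fD}\Big(z^{\chi_\mu(w)-\chi_\lambda(w)}\lim_{q\to0}\,\Ld(\bar P^w_\mu)(t)\,\frac{T_{\lambda,\mu}}{\Theta(P_\mu)}(tq^w)\Big)\det(P_{\lambda,0})^{1/2}\\
=\hbar^{\lfloor\ind_\lambda\cdot w\rfloor+\rk(\ind_\lambda)/2-\rk(\ind^w_\lambda)/2}\ \Stab^{\fD'}_{X^w,\fC,P^w}(\lambda)\big|_\mu(t).
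\end{multline*}
In particular, both limits exist.
\end{Theorem}

\begin{Note}
In \cite{KS} the element $e^{2\pi iw}$ generates a finite cyclic group $\boldsymbol\nu_b$, so that $X^w=X^{\boldsymbol\nu_b}$. The operator $\omega_w^*\circ i^*$ used there acts on fixed point components by $t\mapsto tq^w$. Thus the formula above is Theorem 1 of \cite{KS}, written in components and with Conjecture 1 removed from the hypotheses.
\end{Note}

\begin{proof}
Fix $t$ and a generic $s\in\fD$. Choose a cocharacter $\sigma\in\fC$ such that the numbers $c_{\eta,\mu}=\chi_\eta(\sigma,s)-\chi_\mu(\sigma,s)$ are non-zero for all $\mu\prec\eta$. Shrinking $s$ changes neither side of the formula, so we may assume $|c_{\eta,\mu}|<1$. For $z=\epsilon^s$ the multiplier $\zeta_{\eta,\mu}$ in (\ref{zeta}) is a constant times $\epsilon^{c_{\eta,\mu}}$. Hence, for small $\epsilon$, the envelope is regular for all sufficiently small $q$.

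We restrict all functions to the curve $u\mapsto t\sigma(u)$ and regard them as functions of $u\in\C^\times$. Let $\Pi$ be the finite set of those $u$ at which some tangent weight, at some fixed point, takes the value $1$. It contains all zeros of the $\Delta^v_\mu$ and all poles of the $R^v_{\eta,\mu}$. Write $\Lim$ for $\lim_{z\to0_\fD}\lim_{q\to0}$, where both limits are required to be locally uniform on $\C^\times\setminus\Pi$. We prove by descending induction on $\mu$ that
\begin{equation}\label{claim}
\Lim F^v_\mu\ \text{ exists for every } v,\qquad\text{and}\qquad\Lim F^w_\mu=d^w_\lambda\,K_{\lambda,\mu}.
\end{equation}
The functions $F^v_\mu$ are holomorphic, so by the maximum principle the convergence extends over $\Pi$. The theorem is then the value of (\ref{claim}) at $u=1$.

For $\mu\not\preceq\lambda$ both $F^v_\mu$ and $K_{\lambda,\mu}$ vanish. For $\mu=\lambda$ we have $F^v_\lambda=D^v_\lambda$, and (\ref{claim}) follows from Lemma \ref{diag} and (K2). Now let $\mu\prec\lambda$. Put $\zeta=\zeta_{\lambda,\mu}$, and let $\pm$ be the sign of $c_{\lambda,\mu}$, so that $\zeta^{\pm1}\to0$ as $z\to0_\fD$. Surround the points of $\Pi$ by small disjoint discs, and let $\oint$ denote $\frac1{2\pi i}$ times the integral over their boundaries. The point $u$ is taken outside the discs, which may be arbitrarily small.

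\emph{The elliptic recursion.} The function
$$
f(u)=\frac{F^v_\mu}{D^v_\mu}(u)=z^{\chi_\mu(v)-\chi_\lambda(v)}\,\frac{T_{\lambda,\mu}}{T_{\mu,\mu}}\big(t\sigma(u)q^v\big)
$$
satisfies $f(qu)=\zeta f(u)$. Its poles are zeros of $\Theta(N^-_\mu)$. Modulo $q^\Z$, they are therefore among the points $q^{-r}p$ with $p\in\Pi$ and $r\in I$. Here the finite set $I\subset[0,1)$ consists of $0$ and of those $r$ for which $\langle\alpha,v-r\sigma\rangle\in\Z$ for some weight $\alpha$ of $N^-_\mu$. For small $q$ the corresponding translates of the discs are disjoint in $E$.

Put $v_r=v-r\sigma$ and $\zeta_0=z^{\chi_\lambda(\sigma)-\chi_\mu(\sigma)}$, which differs from $\zeta$ by a fixed power of $\hbar$. By definition,
$$
f(q^{-r}y)=\zeta_0^{-r}\,\frac{F^{v_r}_\mu}{D^{v_r}_\mu}(y).
$$
By Lemmas \ref{diag} and \ref{poles}, replacing $F^{v_r}_\mu$ by $\sum_{\eta\succ\mu}F^{v_r}_\eta R^{v_r}_{\eta,\mu}$ changes this ratio by a function holomorphic in the discs. So Lemma \ref{cauchy}, part 1), gives for small $q$
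\begin{equation}\label{rec}
\frac{F^v_\mu}{D^v_\mu}(u)=\sum_{r\in I}\ \oint\zeta_0^{-r}\,k(q^ru/y)\sum_{\eta\succ\mu}\frac{F^{v_r}_\eta\,R^{v_r}_{\eta,\mu}}{D^{v_r}_\mu}(y)\,\frac{dy}{y}.
\end{equation}
The contours do not depend on $q$ or $z$. On them every factor converges uniformly, by the induction hypothesis, Lemma \ref{diag} and Lemma \ref{cauchy}, part 3). The terms with $r>0$ tend to zero. Hence $\Lim F^v_\mu$ exists, and
\begin{equation}\label{reclim}
\frac{\Lim F^v_\mu}{\Delta^v_\mu}(u)=\oint k_\pm(u/y)\sum_{\eta\succ\mu}\frac{(\Lim F^v_\eta)\,R^v_{\eta,\mu}}{\Delta^v_\mu}(y)\,\frac{dy}{y},
\end{equation}
where we cancelled the constant $d^v_\mu$.

\emph{The K-theoretic recursion.} Let $m_-$ and $m_+$ be the lowest and highest powers of $u$ in $\Delta^w_\mu$. By (K3), the powers of $u$ in $K_{\lambda,\mu}$ are integers in the interval $[m_-+c_{\lambda,\mu},\,m_++c_{\lambda,\mu}]$. Since $0<|c_{\lambda,\mu}|<1$, the ratio $K_{\lambda,\mu}/\Delta^w_\mu$ is finite at $0$ and $\infty$. It vanishes at $0$ if $c_{\lambda,\mu}>0$, and at $\infty$ if $c_{\lambda,\mu}<0$. Lemma \ref{cauchy}, part 2), together with (K1) and Lemma \ref{poles}, gives
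\begin{equation}\label{reck}
\frac{K_{\lambda,\mu}}{\Delta^w_\mu}(u)=\oint k_\pm(u/y)\sum_{\eta\succ\mu}\frac{K_{\lambda,\eta}\,R^w_{\eta,\mu}}{\Delta^w_\mu}(y)\,\frac{dy}{y}.
\end{equation}
By induction, the right side of (\ref{reclim}) for $v=w$ is $d^w_\lambda$ times the right side of (\ref{reck}). This proves (\ref{claim}).
\end{proof}

\subsection{}
Dividing by the diagonal and using Lemma \ref{diag}, we obtain the version for normalized restriction matrices, compare Theorem 2 of \cite{KS}.

\begin{Corollary}
For every $w\in\Lie_\R(\bA)$ and generic $t\in\bT$,
$$
\lim_{z\to0_\fD}\Big(z^{\chi_\mu(w)-\chi_\lambda(w)}\lim_{q\to0}\frac{T_{\lambda,\mu}}{T_{\mu,\mu}}(tq^w)\Big)=\frac{d^w_\lambda}{d^w_\mu}\,\frac{K_{\lambda,\mu}}{K_{\mu,\mu}}(t).
$$
\end{Corollary}

\begin{Note}
For $X=T^*\mathbb P^1$ the whole argument is visible in one formula. Let $P_\lambda=a$ and $P_\mu=a^{-1}$, and normalize $z$ so that $\zeta=z\hbar$. Then
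$$
\frac{T_{\lambda,\mu}}{T_{\mu,\mu}}=\frac{\vartheta(\hbar)}{\vartheta'(1)}\,k(a).
$$
For $w=0$, Lemma \ref{cauchy} gives the limits $(\hbar^{1/2}-\hbar^{-1/2})\,k_\pm(a)$. These are the normalized K-theoretic components for the two chambers of small slopes. For $0<w<1$ the limit is zero, in agreement with the fact that $X^w$ consists of two points.
\end{Note}

\end{document}
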